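\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\Qe}{Q_\eps}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\uin}{u^{\rm in}}

\begin{document}
\title[Homogenization with dissolving pore walls]{Homogenization of nonlinear
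Robin reactions on freely dissolving pore walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We homogenize a diffusion problem in a periodic porous medium whose walls are
consumed by a nonlinear Robin reaction. Each point of the wall recedes with
speed $\eps h(u_\eps)$, and no shape is imposed on the free boundary. For an
arbitrary connected Lipschitz initial pore space and small $\eps$, we construct
weak solutions on any given time interval, through break-up and disappearance
of the solid. Every such solution is H\"older continuous above the pore scale,
and its pore space is a parallel set of the initial one up to an error
$O(\eps^{1+\alpha})$. Along subsequences, the concentrations converge uniformly
to a solution of the diffusive level-set model that van Noorden derived by
formal asymptotics.

\vspace{1.5ex}
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 35R35, 35K57,
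35F21, 76S05.

\noindent\textbf{Key words and phrases.} Periodic homogenization, free boundary,
dissolution, nonlinear Robin reaction, evolving microstructure, John domain.
\end{abstract}
\maketitle

\section{Introduction}

In mineral dissolution, leaching and acid attack, the reaction on the pore
walls removes the walls themselves. The reaction survives homogenization when
its rate is of the order of the pore size $\eps$, and at that rate a wall
crosses a fixed fraction of its cell in unit time. Porosity and effective
diffusivity then become unknowns of the problem. For walls at rest the theory
is well developed: Douanla, Kenne Bogning and Tetsadjio \cite{DKT} treat
nonlinear Robin reactions even when storage and diffusion degenerate. This
paper derives the effective equations when the reaction moves every point of
the wall.

\subsection{The model}

Let $N\ge2$, $T>0$ and $Y=(0,1)^N$. We work on the torus $\Om=\R^N/\Z^N$, with
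$Q=\Om\times(0,T)$ and $1/\eps\in\mathbb N$. Sets and functions on $\Om$ are
identified with their periodic lifts, and $D$ is the spatial gradient. The
initial pore space is $\eps G$, where $G$ is as follows.

\smallskip
\noindent\textbf{(H$_1$).}\enspace The set $G\subsetneq\R^N$ is nonempty, open,
connected and $\Z^N$-periodic, and has Lipschitz boundary.

\smallskip
The solid may consist of separate grains or form a connected skeleton. The
unknowns are the pore space $\Oe(t)$ and the concentration $u_\eps$ of the
reactant. With $\nu$ the normal pointing into the solid and $V$ the velocity of
the wall in that direction, they satisfy
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
 \partial_tu_\eps-\Delta u_\eps&=f&&\text{in }\Oe(t),\\
 Du_\eps\cdot\nu+V(u_\eps+\rho)&=0&&\text{on }\partial\Oe(t),\\
 V&=\eps h(u_\eps)&&\text{on }\partial\Oe(t),\\
 \Oe(0)=\eps G,\qquad u_\eps(0)&=\uin .
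\end{aligned}\right.
\end{equation}
Dissolving a unit volume of solid uses the amount $\rho>0$ of reactant, and the
second line is the mass balance at the wall. For a mineral in an undersaturated
solution, $u_\eps$ is the undersaturation. Replacing $h$ by $h/\rho$ and
letting $\rho\to\infty$ formally freezes the wall and gives the Robin condition
studied in \cite{DKT}.

There are three obstacles. The wall develops corners and changes topology, so
it cannot be mapped to a reference configuration. Its speed depends on
pointwise boundary values of $u_\eps$, and convergence in the mean does not
exclude thin channels running ahead of the front. Finally, a pointwise estimate
for $u_\eps$ needs control of the geometry, which in turn depends on $u_\eps$.

\subsection{Related work}

\emph{Reactions on fixed walls.}
Surface reactions of order $\eps$ were homogenized in \cite{HJ,CDT}. In
\cite{DKT} the storage may vanish and the diffusion weights need only an
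inverse-integrability condition. The geometry is fixed in all three papers.

\emph{Formal upscaling.}
Van Noorden \cite{vN} described the wall by a level-set function and obtained a
two-scale model for dissolution and precipitation by asymptotic expansion.
Effective models of this kind are analysed in \cite{SRFMK}. The microscopic
free boundary problem was solved in one space dimension in \cite{vNP}.

\emph{Rigorous results with evolving microstructure.}
Homogenization with a prescribed smooth motion of the walls is carried out in
\cite{Peter,GNP}. The closest results are those of Gahn and Pop \cite{GP} and
Wiedemann and Peter \cite{WP}, extended to Stokes flow in \cite{GPPW}. There
the motion is coupled to the concentration and may have either sign. However,
the grains are constrained to remain balls, and each radius obeys an ordinary
differential equation driven by an average of the reaction. This rules out
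changes of shape and of topology.

\emph{Fronts of positive speed.}
Weak solutions for a front coupled to a heat equation that holds on both sides
of it are studied in \cite{SB,CLM}. Davoli and Stefanelli \cite{DS} proved that
sublevel sets of eikonal functions are John domains; see \cite{DNST} for the
related problem of accretive growth. Lemma~\ref{lem:john} is a periodic version
of their observation. The heat equation with the mass-conserving boundary
condition on a given smooth moving domain is treated in \cite{BCS}.

We know of no earlier rigorous homogenization of \eqref{eq:micro}, with its
pointwise kinetic law, that continues through changes of topology. Nor do we
know an earlier global existence theorem for it in several dimensions and
general geometry.

\subsection{Standing hypotheses}

We make the following assumptions on the reaction and the data.

\smallskip
\noindent\textbf{(H$_2$).}\enspace The function $h:\R\to[0,\infty)$ is
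Lipschitz with constant $L_h$, vanishes on $(-\infty,0]$ and is positive on
$(0,\infty)$.

\smallskip
\noindent\textbf{(H$_3$).}\enspace The datum $\uin$ is Lipschitz and positive
on $\Om$, and $0\le f\in L^\infty(Q)$.

\smallskip
No monotonicity of $h$ is needed. Most of the proof is carried out under the
following substitute for $(H_2)$, which is removed in
Section~\ref{sec:equilibrium}.

\smallskip
\noindent\textbf{(H$_2'$).}\enspace The function $h$ is Lipschitz and
$0<m\le h\le M<\infty$.

\smallskip
We describe the wall by the time $\tau(x)$ at which it reaches $x$. Given
$0<a\le b$, a continuous function $g$ has \emph{speed in $[a,b]$} on an open
set $W$ if
\begin{equation}\label{eq:speed}
 \max_{\overline B(x,r)}g\le g(x)+\frac ra,\qquad
 \min_{\overline B(x,r)}g\le g(x)-\frac rb
 \qquad\text{whenever }\overline B(x,r)\subset W.
\end{equation}
For $g\in C^1$ this means $a\le1/|Dg|\le b$. The property is local in $W$, since
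both inequalities can be chained along short steps. It is also preserved under
uniform limits.

Let $\tau:\Om\to[0,T]$ be continuous with zero set $\eps\overline G$. We put
\[
 \Oe(0)=\eps G,\qquad \Oe(t)=\{\tau<t\}\quad(0<t\le T),\qquad
 \Qe=\{(x,t):\tau(x)<t<T\},
\]
and write $\chi_\eps$ for the indicator of $\Qe$.

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{eq:micro} on $(0,T)$ consists of such a function
$\tau$ and a function $u\in C(\Qe)$ with $Du\in L^2(\Qe)^N$, whose range lies
in a compact interval on which $h>0$, with the following two properties.
\begin{enumerate}
\item[(a)] For every $\phi\in C_c^\infty(\Om\times[0,T))$,
\begin{equation}\label{eq:weak}
 \iint_{\Qe}\bigl(-(u+\rho)\partial_t\phi+Du\cdot D\phi-f\phi\bigr)
 =\int_{\eps G}(\uin+\rho)\phi(\cdot,0).
\end{equation}
\item[(b)] If $\mathcal U\subset Q$ is open and $u(\mathcal U\cap\Qe)$ lies in
a compact interval $I$ on which $h>0$, then $\tau$ has speed in $\eps h(I)$ on
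$\{x:(x,\tau(x))\in\mathcal U\}$.
\end{enumerate}
\end{definition}

Classical solutions with $\inf h(u)>0$ have these properties. Conversely,
Theorem~\ref{thm:A} shows that every solution obeys the kinetic law at almost
every point of the wall.

The effective coefficients are those of the parallel sets of $G$. Let
$d=\dist(\cdot,G)$, $G_0=G$ and $G_s=\{d<s\}$ for $s>0$. With the subscript
$\#$ indicating periodicity, define the porosity and a symmetric matrix by
\begin{equation}\label{eq:coeff}
 \theta(s)=|G_s\cap Y|,\qquad
 \Ah(s)\xi\cdot\xi=\inf_{z\in C^\infty_\#(Y)}\int_{G_s\cap Y}|\xi+Dz|^2 .
\end{equation}

\begin{remark}
For $N=3$, let $G$ consist of the points having at least two coordinates at
distance less than $1/8$ from $\Z$. Then $(H_1)$ holds and the solid is
connected. The complement of $G_s$ falls apart into grains when $s$ passes
$3/8$, and these vanish at $s=3\sqrt2/8$. Both events are covered below.
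\end{remark}

\subsection{Main results and new ingredients}

We write $\mathsf d((x,t),(x',t'))=\dist(x,x')+|t-t'|^{1/2}$.

\begin{maintheorem}\label{thm:A}
Assume $(H_1)$--$(H_3)$. There are $\eps_0,\alpha,C>0$ such that the following
holds for $\eps<\eps_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:micro} has a solution on $(0,T)$. For every
solution $(\tau_\eps,u_\eps)$ and a.e.\ $x\in\{0<\tau_\eps<T\}$, the function
$u_\eps$ has a limit at $(x,\tau_\eps(x))$, and
\begin{equation}\label{eq:kinetic}
 \eps\,h\bigl(u_\eps(x,\tau_\eps(x))\bigr)\,|D\tau_\eps(x)|=1 .
\end{equation}
\item[(ii)] For every solution there is a function $\bar u_\eps$ on
$\overline Q$ such that
\begin{equation}\label{eq:ubar}
 |\bar u_\eps(z)-\bar u_\eps(z')|\le C\,\mathsf d(z,z')^\alpha,\qquad
 |u_\eps-\bar u_\eps|\le C\eps^\alpha\quad\text{in }\Qe .
\end{equation}
With $\sigma_\eps(x,t)=\int_0^th(\bar u_\eps(x,t'))\,dt'$, we have for all
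$t\in[0,T]$
\begin{equation}\label{eq:shape}
 \{x:d(x/\eps)<\sigma_\eps(x,t)-C\eps^\alpha\}\subset\Oe(t)\subset
 \{x:d(x/\eps)<\sigma_\eps(x,t)+C\eps^\alpha\}.
\end{equation}
\item[(iii)] Every sequence of solutions with $\eps\to0$ has a subsequence along
which $(\bar u_\eps,\sigma_\eps)\to(u_0,\sigma_0)$ uniformly on $\overline Q$
and $\chi_\eps Du_\eps\rightharpoonup\Ah(\sigma_0)Du_0$ in $L^2(Q)^N$. The limit
$u_0$ is positive, belongs to $L^2(0,T;H^1(\Om))$, and is a weak solution of
\begin{equation}\label{eq:hom}
\left\{\begin{aligned}
 \partial_t\bigl(\theta(\sigma_0)(u_0+\rho)\bigr)
  -\Div\bigl(\Ah(\sigma_0)Du_0\bigr)&=\theta(\sigma_0)f&&\text{in }Q,\\
 \partial_t\sigma_0&=h(u_0)&&\text{in }Q,\\
 u_0(0)=\uin,\qquad\sigma_0(0)&=0&&\text{in }\Om .
\end{aligned}\right.
\end{equation}
\end{enumerate}
Under $(H_2')$ in place of $(H_2)$, the same holds with no restriction on
$\eps$, except that $u_0$ need not be positive.
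\end{maintheorem}

The function $\varphi=\sigma_0(x,t)-d(y)$ satisfies
$\partial_t\varphi=h(u_0)|D_y\varphi|$ a.e.\ in the initial solid. Thus
\eqref{eq:hom} is the level-set model of \cite{vN} for dissolution without
flow. For spherical grains, \eqref{eq:shape} shows that they stay nearly
spherical, which is the constraint imposed in \cite{GP,WP}. The proof rests on
four steps.
\begin{enumerate}
\item Two-sided bounds on the speed give uniform Sobolev inequalities and a
power bound for the freshly dissolved volume
(Lemmas~\ref{lem:layer} and~\ref{lem:sobolev}). They do so before anything is
known about the regularity of $u_\eps$.
\item The reaction is a sink on a surface whose area at a given time is not
under control. A dyadic decomposition in time bounds its pointwise effect by
the dissolved volume alone (Lemma~\ref{lem:dilution}).
\item One oscillation estimate (Proposition~\ref{prop:osc}) gives both the
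H\"older bound above the pore scale and continuity at almost every point of the
wall.
\item The matrix $\Ah$ may jump when a thin wall disappears. Its monotonicity
confines the resulting ambiguity in the cell problem to countably many depths
(Lemma~\ref{lem:gap}), and the front spends no time at these depths.
\end{enumerate}

The theorem does not cover precipitation, clogging, fluid flow or an exterior
boundary, and it does not include the degenerate coefficients of \cite{DKT}. We
do not prove uniqueness for \eqref{eq:micro} or \eqref{eq:hom}. The whole family
converges whenever \eqref{eq:hom} has only one solution.

\subsection{Organization of the paper}

Section~\ref{sec:geometry} contains the geometric estimates, and
Section~\ref{sec:linear} studies the heat equation behind a given front. In
Section~\ref{sec:micro} we solve the coupled problem and locate its wall.
Section~\ref{sec:hom} identifies the limit and completes the proof of
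Theorem~\ref{thm:A}.

\section{Geometry of the moving pore space}\label{sec:geometry}

Fix $0<m\le M$. A \emph{front} is a continuous function $\tau:\Om\to[0,T]$ that
has zero set $\eps\overline G$ and speed in $[\eps m,\eps M]$ on $\{0<\tau<T\}$.
Under $(H_2')$, the arrival time of any solution is a front. In this section
and the next, $\tau$ is an arbitrary front. Constants may depend on $N,G,m,M,T$
and the data, but not on $\eps$ or $\tau$. They remain valid on shorter time
intervals.

\subsection{Descent curves and John domains}

We first turn \eqref{eq:speed} into a statement about curves.

\begin{lemma}\label{lem:descent}
Let $g:\R^N\to[0,\bar g]$ be continuous and let $B$ be an open ball or $\R^N$.
Suppose that $g$ has speed in $[a,b]$ on $W=B\cap\{0<g<\bar g\}$. Then $g$ is
$1/a$-Lipschitz on $B$. If $x\in W$ and $\overline B(x,bg(x))\subset B$, there
is a $1$-Lipschitz curve $\gamma:[0,L]\to B$ from $x$ to $\{g=0\}$ with
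\[
 g(\gamma(s))\le g(x)-s/b\qquad(0\le s\le L).
\]
In particular $L\le bg(x)$.
\end{lemma}

\begin{proof}
The function $g$ is locally $1/a$-Lipschitz on $W$ and takes at most two values
on $B\setminus W$. By continuity it is $1/a$-Lipschitz on every segment in $B$.

For small $r$, \eqref{eq:speed} gives points $x=x_0,x_1,\dots$ with
$|x_{j+1}-x_j|\le r$ and $g(x_{j+1})\le g(x_j)-r/b$. This chain has at most
$bg(x)/r$ steps, and it can be continued until it is within distance $r$ of
$\{g=0\}$. Join consecutive points by segments, each run in time $r$. The
Arzel\`a--Ascoli theorem gives $\gamma$ as $r\to0$.
\end{proof}

In particular, every front is $1/(\eps m)$-Lipschitz and satisfies
\begin{equation}\label{eq:taubounds}
 \min\{T,d(x/\eps)/M\}\le\tau(x)\le d(x/\eps)/m .
\end{equation}
Fix $y_0\in G$ and put $p_k=\eps(y_0+k)$ for $k\in\Z^N$.

\begin{lemma}\label{lem:john}
There is $J\ge1$ such that $B(p_k,\eps/J)\subset\eps G$ and the following holds
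for $0\le t\le T$. Each $x\in\Oe(t)\cap B(p_k,3\sqrt N\eps)$ is joined to $p_k$
by a $1$-Lipschitz curve $\gamma:[0,L]\to\Oe(t)$ with
\[
 \eps\le L\le J\eps,\qquad B(\gamma(s),s/J)\subset\Oe(t)\quad(0<s\le L).
\]
\end{lemma}

\begin{proof}
If $\tau(x)>0$, start with the descent curve of Lemma~\ref{lem:descent}. By
\eqref{eq:taubounds}, it reaches $\eps\overline G$ at a parameter
$L_1\le\eps M\tau(x)\le C\eps$. Since $t-\tau(\gamma(s))>s/(\eps M)$, the
Lipschitz bound gives $B(\gamma(s),ms/M)\subset\Oe(t)$. If $\tau(x)=0$, take
$L_1=0$.

The set $G$ has the uniform interior cone property, and it is connected and
periodic. We can therefore continue to $p_k$ within a further parameter length
$C\eps$, with $B(\gamma(L_1+s'),s'/C)\subset\eps G$. By \eqref{eq:taubounds},
the radius of this ball can be increased by $\eps mt\ge mL_1/M$ without leaving
$\Oe(t)$. If the resulting parameter interval is shorter than $\eps$, prolong
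the curve by the constant $p_k$ and increase $J$.
\end{proof}

Recall that a bounded domain $U$ is a \emph{John domain} with constant $J'$ if
each of its points is joined to a fixed centre by a curve, parametrized by
arclength, with $\dist(\gamma(s),\partial U)\ge s/J'$. On such a domain,
\begin{equation}\label{eq:bojarski}
 \inf_{a\in\R}\|z-a\|_{L^{N/(N-1)}(U)}\le C(N,J')\|Dz\|_{L^1(U)}
 \qquad\forall\,z\in W^{1,1}(U);
\end{equation}
see \cite{Boj}.

\begin{lemma}\label{lem:carrot}
Let $P$ be open and $\varnothing\ne E\subset P$. Suppose that each point of $E$
is joined to a point $p$ by a $1$-Lipschitz curve $\gamma:[0,L]\to P$ with
$L\le Jr$ and $B(\gamma(s),s/J)\subset P$. Then there is a John domain $U$ with
constant $1+2J$ such that $E\subset U\subset P\cap B(p,(J+1)r)$.
\end{lemma}

\begin{proof}
Put $\varrho(y)=\min\{r,\dist(y,\R^N\setminus P)\}$, so that
$\varrho(\gamma(s))\ge s/J$. Let $U$ be the union of the balls
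$B(\gamma(s),\varrho(\gamma(s)))$ over all the curves and parameters. From a
point of such a ball, move radially to $\gamma(s)$ and then follow $\gamma$. On
the radial part, the distance to $\partial U$ is at least the length travelled.
On arrival at $\gamma(s')$, that length is at most
\[
 \varrho(\gamma(s))+s'-s\le\varrho(\gamma(s'))+2s'
 \le(1+2J)\varrho(\gamma(s')).\qedhere
\]
\end{proof}

\subsection{The dissolved layer and uniform functional inequalities}

The next estimate replaces a bound on the area of the wall.

\begin{lemma}\label{lem:layer}
There is $\beta\in(0,1]$ such that, for $r\le1$, $x\in\R^N$ and
$0\le t\le t'\le T$ with $t'-t\le r^2$,
\[
 \bigl|B(x,r)\cap\Oe(t')\setminus\Oe(t)\bigr|\le Cr^{N+\beta}.
\]
Moreover, $|\{\tau=t\}|=0$ for $0<t<T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:john}, a ball of radius $\varrho\le\eps$ centred on
$\partial\Oe(t)$ contains a ball of radius $\varrho/C$ lying in $\Oe(t)$. Hence
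there is an integer $n$ with the following property. If a cube of side
$\varrho\le\eps$ is divided into $n^N$ equal subcubes, one of them is at
distance more than $\varrho/n$ from $\partial\Oe(t)$. Repeating the division in
the other subcubes shows that the $\delta$-neighbourhood of $\partial\Oe(t)$
fills at most a fraction $C(\delta/\varrho)^\beta$ of the cube, for some
$\beta\in(0,1]$.

By Lemma~\ref{lem:descent}, $\Oe(t')\setminus\Oe(t)$ lies within distance
$\delta=\eps Mr^2$ of $\partial\Oe(t)$. Cover $B(x,r)$ by cubes of side
$\varrho=\min\{r,\eps\}$, and note that $\delta/\varrho\le Mr$. This proves the
estimate. The last assertion follows because $\{\tau=t\}\subset\partial\Oe(t)$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
For $0\le t\le T$ and $z\in W^{1,1}(\Oe(t))$,
\begin{equation}\label{eq:sobolev}
 \|z\|_{L^{N/(N-1)}(\Oe(t))}\le
 C\bigl(\|Dz\|_{L^1(\Oe(t))}+\|z\|_{L^1(\Oe(t))}\bigr).
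\end{equation}
There is also $K\ge3$ such that, for every $x$ and every $r\ge\sqrt N\eps$,
\begin{equation}\label{eq:P}
 \inf_{a\in\R}\int_{\Oe(t)\cap B(x,3r)}|z-a|
 \le Kr\int_{\Oe(t)\cap B(x,Kr)}|Dz|,\qquad
 |\Oe(t)\cap B(x,2r)|\ge r^N/K .
\end{equation}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:john} and~\ref{lem:carrot} give John domains $U_k$ with a common
constant and
\[
 \Oe(t)\cap B(p_k,3\sqrt N\eps)\subset U_k\subset\Oe(t)\cap B(p_k,C\eps).
\]
They have bounded overlap. Let $z_k$ be the mean of $z$ on $B(p_k,\eps/J)$. The
set $U_k$ contains this ball and the corresponding balls for $k+e_i$. Therefore
\eqref{eq:bojarski} gives
\[
 \|z-z_k\|_{L^{N/(N-1)}(U_k)}+\eps^{-1}\|z-z_k\|_{L^1(U_k)}
 +\eps^{N-1}|z_{k+e_i}-z_k|\le C\|Dz\|_{L^1(U_k)} .
\]
Let $\tilde z=z_k$ on the cube $p_k+\eps Y$. The first two terms control
$z-\tilde z$ on the pore space, and the third controls the total variation of
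$\tilde z$. Also $\|\tilde z\|_{L^1(\Om)}\le C\|z\|_{L^1(\Oe(t))}$. The Sobolev
inequality in $BV(\Om)$ and the Poincar\'e inequality in $BV(B(x,3r))$, applied
to $\tilde z$, prove the two functional inequalities. The volume bound follows
from $\eps G\subset\Oe(t)$.
\end{proof}

\section{The heat equation behind a given front}\label{sec:linear}

In terms of $v=u+\rho$, equation \eqref{eq:weak} reads
$\partial_t(\chi_\eps v)=\Div(\chi_\eps Dv)+\chi_\eps f$. It is linear once the
front is given. Constants are not solutions, because the growth of the pore
space dilutes them. We first prove estimates that are insensitive to this
effect, and then estimate the effect itself.

\subsection{Solvability and the energy inequality}

For $0\le s<T$, put $\Qe^s=\Qe\cap\{t>s\}$. Given bounded functions $g$ on
$\Oe(s)$ and $F$ on $Q$, we look for $w\in L^2(\Qe^s)$ with
$Dw\in L^2(\Qe^s)^N$ and
\begin{equation}\label{eq:linear}
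 \iint_{\Qe^s}\bigl(-w\partial_t\phi+Dw\cdot D\phi-F\phi\bigr)
 =\int_{\Oe(s)}g\,\phi(\cdot,s)\qquad
 \forall\,\phi\in C_c^\infty(\Om\times[s,T)).
\end{equation}

\begin{lemma}\label{lem:energy}
Problem \eqref{eq:linear} has exactly one solution. It is bounded and
continuous in $\Qe^s$, and it solves the same problem from any later time $s'$
with datum $w(s')$. If $\Phi\in C^2(\R)$ is convex with $\Phi(0)=0$, and
$\zeta\ge0$ is Lipschitz, then for $s<t<T$
\begin{multline}\label{eq:energy}
 \int_{\Oe(t)}\Phi(w(t))\zeta(t)+\int_s^t\!\!\int_{\Oe(t')}\Phi''(w)|Dw|^2\zeta\\
 \le\int_{\Oe(s)}\Phi(g)\zeta(s)+\int_s^t\!\!\int_{\Oe(t')}
 \bigl(\Phi(w)\partial_t\zeta-D\Phi(w)\cdot D\zeta+F\Phi'(w)\zeta\bigr).
\end{multline}
Write $S(t,s)g=w(t)$ when $F=0$. Then
$\min\{0,\inf g\}\le S(t,s)g\le\max\{0,\sup g\}$, and the general solution is
$S(t,s)g+\int_s^tS(t,t')F(t')\,dt'$.
\end{lemma}

\begin{proof}
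Every test function satisfies
\[
 -\iint_{\Qe^s}\phi\,\partial_t\phi
 =\frac12\int_{\{\tau<T\}}\phi(x,\max\{\tau(x),s\})^2\,dx
 \ge\frac12\int_{\Oe(s)}\phi(\cdot,s)^2 .
\]
After the substitution $w=e^t\tilde w$, existence follows from Lions'
generalization of the Lax--Milgram lemma \cite[Section~III.2]{Sh}. By a
translation in time followed by mollification, \eqref{eq:linear} extends to all
$\phi\in H^1(\Qe^s)$ that vanish near $t=T$.

Suppose first that $\Phi''$ is bounded and that $\zeta$ vanishes near $t=T$.
Since the pore space grows, the forward average
\[
 w^\eta(x,t)=\frac1\eta\int_t^Te^{(t-t')/\eta}w(x,t')\,dt'
\]
belongs to $H^1(\Qe^s)$. It satisfies $w=w^\eta-\eta\partial_tw^\eta$, and
$(w^\eta,Dw^\eta)\to(w,Dw)$ in $L^2$. Put $\Phi^*(a)=a\Phi'(a)-\Phi(a)$, which is
nonnegative because $\Phi(0)=0$. Then
\[
 -w\,\partial_t\Phi'(w^\eta)
 =-\partial_t\Phi^*(w^\eta)+\eta\Phi''(w^\eta)|\partial_tw^\eta|^2
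 \ge-\partial_t\Phi^*(w^\eta).
\]
Test with $\phi=\Phi'(w^\eta)\zeta$ and integrate this term by parts in $t$ for
each $x$. The boundary term on $\{t=\tau(x)>s\}$ is nonnegative and can be
dropped. On $\{t=s\}$, use $g\Phi'(a)-\Phi^*(a)\le\Phi(g)$. We obtain
\[
 \iint_{\Qe^s}\bigl((\Phi^*(w^\eta)-w\Phi'(w^\eta))\partial_t\zeta
 +Dw\cdot D\phi-F\phi\bigr)\le\int_{\Oe(s)}\Phi(g)\zeta(s).
\]
Letting $\eta\to0$ and cutting off in time gives \eqref{eq:energy} for a.e.\ $t$.

The choice $\Phi(a)=a^2$ proves uniqueness. Choosing $\Phi\ge0$ to vanish
exactly on $[\min\{0,\inf g\},\max\{0,\sup g\}]$ proves the bounds for $S$.
Duhamel's formula follows from uniqueness. Hence $w$ is bounded, and the
restriction on $\Phi''$ can be dropped. Interior regularity for the heat
equation makes $w$ continuous in $\Qe^s$. Since the sets $\{\tau=t\}$ are null,
$t\mapsto\chi_\eps w(t)$ is continuous in $L^2(\Om)$ for $t>s$. This gives
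\eqref{eq:energy} for every $t$, as well as the statement about later times.
\end{proof}

When $F=0$, mollification extends \eqref{eq:energy} to convex, piecewise $C^2$
functions $\Phi$ with $\Phi(0)=0$, where $\Phi''$ is the pointwise second
derivative.

\subsection{Local bounds and dilution}

For $(x,t)\in Q$ and $r>0$, set
\[
 \Cy_r=\Cy_r(x,t)=\Qe\cap\bigl(B(x,r)\times(t-r^2,t+r^2)\bigr).
\]
Radii are always small enough for the balls in use to embed in $\Om$. We also
put $\zeta_{x,r}(y)=e^{-\dist(x,y)/r}$, with the distance of the torus, so that
$|D\zeta_{x,r}|\le\zeta_{x,r}/r$.

\begin{lemma}\label{lem:sup}
Let $w=S(\cdot,s)g$. Let $\Psi\ge0$ be convex and piecewise $C^2$, with
$\Psi(0)=0$. If $t-4r^2\ge s$, then
\begin{equation}\label{eq:sup}
 \sup_{\Cy_r}\Psi(w)^2\le Cr^{-N-2}\iint_{\Cy_{2r}}\Psi(w)^2 .
\end{equation}
If $t-s=r^2$ and $x\in\Oe(t)$, then
\begin{equation}\label{eq:kernel}
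 |w(x,t)|^2\le Cr^{-N}\int_{\Oe(s)}g^2\zeta_{x,r}.
\end{equation}
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Inequality \eqref{eq:sobolev} for $z^2$, together
with H\"older's inequality, gives at each time
\begin{equation}\label{eq:gn}
 \int_{\Oe(t')}|z|^{2+2/N}\le
 C\|z\|_2^{2/N}\,\|z\|_2\bigl(\|Dz\|_2+\|z\|_2\bigr).
\end{equation}
Given $k>0$, put $k_j=k(1-2^{-j})$, $r_j=r(1+2^{-j})$ and
$z_j=(\Psi(w)-k_j)_+$. Let $Y_j=r^{-N-2}\iint_{\Cy_{r_j}}z_j^2$. Take a standard
cutoff $\zeta$ that equals one on $\Cy_{r_{j+1}}$ and vanishes on the side and
bottom of the cylinder of radius $r_j$. Apply \eqref{eq:energy} with
$\Phi=(\Psi-k_j)_+^2$ and weight $\zeta^2$. Up to time $t+r_j^2$ this gives
\[
 \sup_{t'}\|z_j\zeta\|_2^2+\iint|D(z_j\zeta)|^2\le C4^jr^NY_j .
\]
By \eqref{eq:gn}, $\iint(z_j\zeta)^{2+2/N}\le C^{j+1}r^{N+2}Y_j^{1+1/N}$. Since
$z_j\ge2^{-j-1}k$ where $z_{j+1}>0$, we get
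\[
 Y_{j+1}\le C^{j+1}k^{-2/N}Y_j^{1+1/N}.
\]
Hence $Y_j\to0$ when $k^2$ is a large multiple of $Y_0$, which is
\eqref{eq:sup}.

For \eqref{eq:kernel}, use \eqref{eq:energy} with $\Phi(a)=a^2$ and weight
$\zeta_{x,r}$. Gronwall's lemma gives
$\int_{\Oe(t')}w^2\zeta_{x,r}\le C\int_{\Oe(s)}g^2\zeta_{x,r}$ for
$t'\le s+2r^2$. Now apply \eqref{eq:sup} with radius $r/2$ and $\Psi(a)=|a|$.
\end{proof}

The next lemma shows that dilution is small at every point, including points
arbitrarily close to the wall.

\begin{lemma}\label{lem:dilution}
For $0\le s<t<T$, we have $0\le1-S(t,s)1\le C(t-s)^{\beta/4}$ in $\Oe(t)$.
\end{lemma}

\begin{proof}
We may assume that $t-s$ is small. Fix $s'$ and put $z=1-S(\cdot,s')1$.
Inequality \eqref{eq:energy}, with $\Phi(a)=(1-a)^2-1$ and $\zeta=\zeta_{x,r}$,
gives
\[
 \int_{\Oe(t')}z^2\zeta\le\int_{\Oe(t')\setminus\Oe(s')}\zeta
 +\frac C{r^2}\int_{s'}^{t'}\!\!\int_{\Oe(t'')}z^2\zeta .
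\]
For $t'-s'\le r^2$, cover $\Om$ by balls of radius $r$ and apply
Lemma~\ref{lem:layer} in each of them. With Gronwall's lemma this yields
\begin{equation}\label{eq:dilL2}
 \int_{\Oe(t')}\bigl(1-S(t',s')1\bigr)^2\zeta_{x,r}\le Cr^{N+\beta}.
\end{equation}
Now let $t_j=t-2^{-j}(t-s)$ and $r_j^2=t_{j+1}-t_j=t-t_{j+1}$. We have
\[
 S(t,t_{j+1})1-S(t,t_j)1=S(t,t_{j+1})\bigl(1-S(t_{j+1},t_j)1\bigr).
\]
By \eqref{eq:kernel} and \eqref{eq:dilL2}, this is at most $Cr_j^{\beta/2}$ at
every point of $\Oe(t)$. Integrating \eqref{eq:dilL2} in $x$ shows that
$S(t,t_j)1\to1$ in $L^2(\Oe(t))$. Summing over $j$ proves the lemma.
\end{proof}

From now on, $v$ denotes the solution of \eqref{eq:linear} with $s=0$,
$g=\uin+\rho$ and $F=f$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:apriori}
 0\le v\le u^*+\rho,\qquad u^*:=\max\uin+T\|f\|_\infty,\qquad
 \iint_{\Qe}|Dv|^2\le C .
\end{equation}
Duhamel's formula and Lemma~\ref{lem:dilution} give, for every $k\in\R$,
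\begin{equation}\label{eq:compare}
 \bigl|v(t)-k-S(t,s)(v(s)-k)\bigr|\le C(1+|k|)(t-s)^{\beta/4}.
\end{equation}
We record two consequences. Taking $s=t-4r^2\ge0$ and using \eqref{eq:sup},
\begin{equation}\label{eq:twosided}
 \sup_{\Cy_r}(v-k)_\pm\le
 C\Bigl(r^{-N-2}\iint_{\Cy_{2r}}(v-k)_\pm^2\Bigr)^{1/2}+C(1+|k|)r^{\beta/2}.
\end{equation}
Taking $s=0$ and $k=\uin(x)+\rho$, and using \eqref{eq:kernel},
\begin{equation}\label{eq:initial}
 |v(x,t)-\uin(x)-\rho|\le Ct^{\beta/4}\qquad\text{for }(x,t)\in\Qe .
\end{equation}

\subsection{Decay of the oscillation}

We combine \eqref{eq:compare} with a logarithmic estimate in the manner of
Moser \cite{Mo}.

\begin{proposition}\label{prop:osc}
Let $t>4r^2$. Suppose that \eqref{eq:P} holds for $x$, $r$ and some $K\ge3$ at
all times in $[t-4r^2,t+4r^2]\cap(0,T)$. Then
\[
 \osc_{\Cy_r}v\le\lambda\osc_{\Cy_{2Kr}}v+Cr^{\beta/2},
\]
where $\lambda<1$ and $C$ also depend on $K$.
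\end{proposition}

\begin{proof}
Let $s=t-4r^2$, let $k$ be the midpoint of the range of $v$ on $\Cy_{2Kr}$, and
put $w=S(\cdot,s)(v(s)-k)$. By \eqref{eq:compare}, on the part of $\Cy_{2Kr}$
with times in $[s,t+4r^2)$,
\[
 |w|\le\omega:=\tfrac12\osc_{\Cy_{2Kr}}v+Cr^{\beta/2}.
\]
Let $\zeta(y)$ be a cutoff between $B(x,2r)$ and $B(x,3r)$. After replacing $w$
by $-w$ if necessary, $\{w(s)>0\}$ carries at most half of the measure
$\zeta^2dy$ on $\Oe(s)$. For $\delta\in(0,1/2)$, put
\[
 \Phi(a)=\log\frac{1+\delta}{1+\delta-a_+/\omega}\quad(a\le\omega),
 \qquad \ell=\Phi(\omega)=\log\frac{1+\delta}\delta,
\]
and continue $\Phi$ affinely beyond $\omega$. This function is convex, with
$\Phi(0)=0$ and $\Phi''=(\Phi')^2$ a.e.\ on $(-\infty,\omega)$. Hence
\eqref{eq:energy} and Young's inequality give, for $s<t'<t+4r^2$,
\begin{equation}\label{eq:log}
 \int_{\Oe(t')}\Phi(w)\zeta^2
 +\frac12\int_s^{t'}\!\!\int_{\Oe(t'')}|D\Phi(w)|^2\zeta^2
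 \le\int_{\Oe(s)}\Phi(w)\zeta^2+Cr^N .
\end{equation}
Let $\mu(t')$ be the mean of $\Phi(w(t'))$ for the measure $\zeta^2dy$ on
$\Oe(t')$. The choice of sign, the inclusion $\Oe(s)\subset\Oe(t')$ and the
volume bound in \eqref{eq:P} give $\mu(t')\le\ell/2+C$.

Next use \eqref{eq:log} with a cutoff between $B(x,Kr)$ and $B(x,2Kr)$. It
bounds the space-time integral of $|D\Phi(w)|^2$ over $B(x,Kr)$ by $C\ell r^N$.
By the volume bound, the constant $a$ in \eqref{eq:P} can be replaced by
$\mu(t')$. Thus
\[
 \iint_{\Cy_{2r}}|\Phi(w)-\mu|\le C\sqrt\ell\,r^{N+2}.
\]
Since $0\le\Phi(w)\le\ell$ there, it follows that
$\iint_{\Cy_{2r}}(\Phi(w)-\ell/2)_+^2\le C\ell^{3/2}r^{N+2}$. Now
\eqref{eq:sup}, with $\Psi=(\Phi-\ell/2)_+$, gives
\[
 \Phi(w)\le\ell/2+C\ell^{3/4}\qquad\text{on }\Cy_r .
\]
Fix $\delta$ so small that the right-hand side is at most $\ell-1$. Then
$w\le(1-\delta)\omega$ on $\Cy_r$, so $\osc_{\Cy_r}w\le(2-\delta)\omega$. A last
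use of \eqref{eq:compare} proves the claim with $\lambda=1-\delta/2$.
\end{proof}

We apply this estimate first above the pore scale and then below it.

\begin{proposition}\label{prop:holder}
There is $\alpha\in(0,1)$ such that
$|v(z)-v(z')|\le C(\mathsf d(z,z')+\eps)^\alpha$ for all $z,z'\in\Qe$.
\end{proposition}

\begin{proof}
For $\sqrt N\eps\le r\le1/(8K)$, the conclusion of Proposition~\ref{prop:osc}
holds at every centre $(x,t)$. If $t>4r^2$, this follows from
Lemma~\ref{lem:sobolev}. If $t\le4r^2$, it follows from \eqref{eq:initial}.
Iteration, starting from \eqref{eq:apriori}, gives
$\osc_{\Cy_r}v\le Cr^\alpha$ for $r\ge\sqrt N\eps$.
\end{proof}

\begin{proposition}\label{prop:trace}
If $0<\tau(x)<T$ and $\tau$ is differentiable at $x$, then $v$ has a limit at
$(x,\tau(x))$ from within $\Qe$.
\end{proposition}

\begin{proof}
Here $\eps$ is fixed and $r\to0$. By \eqref{eq:speed}, $D\tau(x)\ne0$. Put
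$e=D\tau(x)/|D\tau(x)|$, and call $(x-y)\cdot e$ the depth of a point $y$. Let
$|t'-\tau(x)|\le4r^2$. Within $B(x,10r)$, the set $\Oe(t')$ contains the points
of depth greater than $o(r)$ and no point of depth less than $-o(r)$.

Given $y\in\Oe(t')\cap B(x,3r)$, follow its curve from Lemma~\ref{lem:john} up
to the parameter $r$. Since $B(\gamma(r),r/J)\subset\Oe(t')$, the point
$\gamma(r)$ has depth at least $r/(2J)$ for small $r$. Continue along the
segment to $x-re$. Balls of radius $r/(4J)$ centred on this segment lie in
$\Oe(t')$. Lemma~\ref{lem:carrot} and \eqref{eq:bojarski} therefore give
\eqref{eq:P} for all small $r$, with a constant independent of $r$. Iterating
Proposition~\ref{prop:osc} at the centre $(x,\tau(x))$ shows that
$\osc_{\Cy_r}v\to0$.
\end{proof}

\section{The microscopic problem and solvability}\label{sec:micro}

Throughout this section we assume $(H_1)$, $(H_2')$ and $(H_3)$. The estimates
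of Section~\ref{sec:linear} hold for every front, so they apply to approximate
solutions as well as to solutions.

\subsection{Existence and the kinetic law}

We construct the front with a short delay in its speed.

\begin{theorem}\label{thm:existence}
For every $\eps$, problem \eqref{eq:micro} has a solution on $(0,T)$. Every
solution satisfies \eqref{eq:kinetic} a.e.\ in $\{0<\tau<T\}$.
\end{theorem}

\begin{proof}
Let $\eta=T/n$ and $t_j=j\eta$. We define a front $\tau_n$ and the corresponding
solution $v_n=u_n+\rho$ of the linear problem step by step. Let $Q_n$ be the
region above the graph of $\tau_n$. Put $V_0=m$. If $j\ge1$ and everything is
known up to time $t_j$, let $V_j(x)$ be the mean of $h(u_n(y,t))$ over
$Q_n\cap\{t_{j-1}<t<t_j\}$ with the weight $(2\eps M\eta-|x-y|)_+$. This is a
continuous function on the closed $\eps M\eta$-neighbourhood of
$\{\tau_n\le t_j\}$. Extend it continuously to $\Om$ with values in $[m,M]$.

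For points $x$ not yet reached, set
\[
 \tau_n(x)=t_j+\min_\gamma\int_\gamma\frac{ds}{\eps V_j}
\]
whenever this number is at most $t_{j+1}$. The minimum is over curves from
$\{\tau_n\le t_j\}$ to $x$, and $\{\tau_n\le0\}$ means $\eps\overline G$. Points
that are never reached receive the value $T$.

Let $W\subset\{0<\tau_n<T\}$ be open, and suppose that $a\le V_j(y)\le b$
whenever $y\in W$ and $t_j\le\tau_n(y)\le t_{j+1}$. Then $\tau_n$ has speed in
$[\eps a,\eps b]$ on $W$. Indeed, $\tau_n$ is continuous, and it is locally
$1/(\eps a)$-Lipschitz in $W$ off the finitely many level sets
$\{\tau_n=t_j\}$. This gives the first inequality in \eqref{eq:speed}. The
second follows by running backwards along minimizing curves, one step after
another. In particular, $\tau_n$ is a front at each stage, and
Lemma~\ref{lem:energy} defines $v_n$ consistently.

Along a subsequence, $\tau_n\to\tau$ uniformly. By \eqref{eq:taubounds}, $\tau$
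is a front, and the indicators of $Q_n$ converge a.e.\ to $\chi_\eps$. By
\eqref{eq:apriori} and interior estimates, we may assume that $u_n\to u$ locally
uniformly in $\Qe$ and that $\mathbf 1_{Q_n}Du_n\rightharpoonup\chi_\eps Du$ in
$L^2(Q)^N$. Thus \eqref{eq:weak} holds.

Let $\mathcal U$ and $I$ be as in Definition~\ref{def:solution}(b). Fix
$\delta>0$ and a point $z=(x,\tau(x))\in\mathcal U$, and put
$I_\delta=I+[-\delta,\delta]$. Apply \eqref{eq:twosided} to $v_n$ at $z$, with
$k=\max I+\rho$ for the positive part and $k=\min I+\rho$ for the negative
part. For a fixed small $r$, the integrals tend to zero by bounded convergence.
Hence, on a fixed neighbourhood of $z$, the functions $u_n$ take their values
in $I_\delta$ for large $n$.

If $t_j\le\tau_n(y)\le t_{j+1}$ and $j\ge1$, then $V_j(y)$ is a mean of values
of $h(u_n)$ taken within distance $O(\eta)$ of $(y,\tau_n(y))$. Therefore
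$\tau_n$ has speed in $\eps h(I_\delta)$ on a fixed neighbourhood of $x$, and so
does $\tau$. By locality this holds on all of
$\{x:(x,\tau(x))\in\mathcal U\}$. Letting $\delta\to0$ proves (b).

Finally, for any solution, $\tau$ is Lipschitz and $u+\rho$ is the function $v$
of Section~\ref{sec:linear}. At a point of differentiability of $\tau$,
Proposition~\ref{prop:trace} allows us to use (b) with arbitrarily short
intervals around the limit of $u$. This gives \eqref{eq:kinetic}.
\end{proof}

\subsection{The shape of the pore space}

The concentration is nearly constant on each cell, so the wall moves nearly
parallel to itself.

\begin{theorem}\label{thm:shape}
Every solution $(\tau,u_\eps)$ admits a function $\bar u_\eps$ with values in
$[\inf u_\eps,\sup u_\eps]$ that satisfies \eqref{eq:ubar} and
\eqref{eq:shape}. Moreover, $|\bar u_\eps(\cdot,0)-\uin|\le C\eps^\alpha$.
\end{theorem}

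\begin{proof}
With $C$ from Proposition~\ref{prop:holder}, put
\[
 \bar u_\eps(z)=\min\Bigl\{\sup u_\eps,\
 \inf_{z'\in\Qe}\bigl(u_\eps(z')+C\,\mathsf d(z,z')^\alpha\bigr)\Bigr\}.
\]
This function satisfies \eqref{eq:ubar}. The estimate at $t=0$ follows from
\eqref{eq:initial}, since every point is within distance $\sqrt N\eps$ of
$\eps G$. It suffices to prove \eqref{eq:shape} for small $\eps$ and $t>0$.

Fix $x_0$, and let $B=B(x_0,R\eps)$ with $R=2MT+\sqrt N+1$. The function
$\psi(t)=\sigma_\eps(x_0,t)$ is $C^1$, with $m\le\psi'\le M$. Let $x\in B$ with
$0<\tau(x)<T$. Near $(x,\tau(x))$, the values of $u_\eps$ differ from
$\bar u_\eps(x_0,\tau(x))$ by at most $C\eps^\alpha$. By
Definition~\ref{def:solution}(b), $\tau$ has speed in
$\eps\psi'(\tau(x))[1-\kappa,1+\kappa]$ near $x$, where $\kappa=C\eps^\alpha$.
Since $\psi'$ is continuous and the property is local, $g=\psi\circ\tau$ has
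speed in $\eps[1-2\kappa,1+2\kappa]$ on $B\cap\{0<\tau<T\}$.

We apply Lemma~\ref{lem:descent} to $g$. The Lipschitz bound, on the segment
from $x_0$ to a nearest point of $\eps\overline G$, gives
\[
 (1-2\kappa)\psi(\tau(x_0))\le d(x_0/\eps).
\]
If $\tau(x_0)<T$, the descent curve gives
\[
 d(x_0/\eps)\le(1+2\kappa)\psi(\tau(x_0)).
\]
If $x_0\notin\Oe(t)$, then $\tau(x_0)\ge t$, and the first inequality yields
$d(x_0/\eps)\ge\psi(t)-C\kappa$. If $x_0\in\Oe(t)$, the second yields
$d(x_0/\eps)<\psi(t)+C\kappa$. This is \eqref{eq:shape}.
\end{proof}

\section{The cell problem and the homogenized equation}\label{sec:hom}

The parallel sets $G_s$ need not be Lipschitz, and smooth functions need not be
dense in their Sobolev spaces. We deal with this before passing to the limit.

\subsection{The effective coefficients}

The following properties hold under $(H_1)$ alone.

\begin{lemma}\label{lem:coeff}
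The function $\theta$ is nondecreasing and Lipschitz on $[0,\infty)$, and
$|\{d=s\}|=0$ for $s>0$. The matrix $\Ah(s)$ is nondecreasing in $s$, bounded,
and uniformly positive definite. For each $i$ there is a smooth periodic
divergence-free field $X_i$ with support in $G$ and $\int_YX_i=e_i$.
\end{lemma}

\begin{proof}
Let $0<\delta\le s\le\sqrt N$. Cover one period of $\partial G$ by at most
$Cs^{1-N}$ compact pieces $E\subset\partial G$ of diameter at most $s/2$. Along
a ray from a point of $E$, beyond distance $s$, the function $\dist(\cdot,E)$
increases at rate at least $1/3$. In polar coordinates we find
\[
 |\{s\le\dist(\cdot,E)<s+\delta\}|\le Cs^{N-1}\delta .
\]
Summing over the pieces gives $|\{s\le d<s+\delta\}\cap Y|\le C\delta$. Since
$|\partial G|=0$, and $\theta(s)=1$ for $s\ge\sqrt N$, the first assertions
follow.

Join $y_0$ to $y_0+e_i$ by a polygonal path in $G$. Periodizing and mollifying
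the unit current along this path gives $X_i$. For $z\in C^\infty_\#(Y)$ we have
\[
 |\xi_i|=\Bigl|\int_YX_i\cdot(\xi+Dz)\Bigr|\le C\|\xi+Dz\|_{L^2(G\cap Y)},
\]
so $\Ah(0)$ is positive definite. Monotonicity and the upper bound are
immediate from \eqref{eq:coeff}.
\end{proof}

Let $\mathcal G_s$ be the closure in $L^2(G_s\cap Y)^N$ of the gradients of
functions in $C^\infty_\#(Y)$. Let $\mathcal W_s\supset\mathcal G_s$ be the
closure of the square-integrable gradients of periodic functions in
$H^1_{\rm loc}(G_s)$.

\begin{lemma}\label{lem:gap}
For all but countably many $s>0$, the following holds. If
$\Xi\in\xi+\mathcal W_s$ is orthogonal to $\mathcal G_s$, then
$\int_{G_s\cap Y}\Xi=\Ah(s)\xi$.
\end{lemma}

\begin{proof}
For $\eta\in\R^N$, let $Z_\eta$ be the element of least norm in
$\eta+\mathcal G_s$. Then $\|Z_\eta\|^2=\Ah(s)\eta\cdot\eta$ and
$\int Z_\eta=\Ah(s)\eta$. If $s'<s$, then $\overline{G_{s'}}\subset G_s$. Hence a
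periodic function in $H^1_{\rm loc}(G_s)$ can be approximated on $G_{s'}$ by
smooth periodic functions, and
\[
 \Ah(s')\eta\cdot\eta\le\dist(\eta,\mathcal W_s)^2\le\Ah(s)\eta\cdot\eta .
\]
The monotone function $\Ah$ is continuous outside a countable set. At a point
of continuity, $Z_\eta$ therefore also has least norm in $\eta+\mathcal W_s$,
so it is orthogonal to $\mathcal W_s$. Using the two orthogonality relations in
turn, with integrals over $G_s\cap Y$, we get
\[
 \int\Xi\cdot\eta=\int\Xi\cdot Z_\eta=\int\xi\cdot Z_\eta
 =\Ah(s)\xi\cdot\eta.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

We use weak two-scale convergence \cite{Ng,Al}, with $(x,t)$ as slow variables.

\begin{theorem}\label{thm:hom}
Assume $(H_1)$, $(H_2')$ and $(H_3)$. Then part {\rm(iii)} of
Theorem~\ref{thm:A} holds, apart from the positivity of $u_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:shape}, a subsequence satisfies
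$(\bar u_\eps,\sigma_\eps)\to(u_0,\sigma_0)$ uniformly. The limit has
$u_0(0)=\uin$, $\sigma_0(0)=0$ and $\partial_t\sigma_0=h(u_0)\ge m$. Also
$\chi_\eps(u_\eps-u_0)\to0$ uniformly.

On a small space-time cube, \eqref{eq:shape} places $\Oe(t)$ between two sets
$\eps G_s$ with both values of $s$ close to $\sigma_0$. Since $\theta$ is
continuous, $\chi_\eps\rightharpoonup^*\theta(\sigma_0)$ in $L^\infty(Q)$. By
\eqref{eq:apriori}, we may assume that $\chi_\eps Du_\eps$ converges weakly
two-scale to some $\Xi\in L^2(Q\times Y)^N$. We identify $\Xi$ by three choices
of test function. In each case, countably many choices are enough to obtain a
statement for a.e.\ $(x,t)$.

First, test against $\phi(x,t)X(x/\eps)$, where $s$ is rational, $\phi$ has
compact support in $\{\sigma_0<s\}$, and $X$ is supported in $\{d>s\}$. By
\eqref{eq:shape}, the integral vanishes for small $\eps$. Hence $\Xi(x,t,\cdot)$
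vanishes a.e.\ outside $G_{\sigma_0(x,t)}$.

Second, insert $\eps\phi(x,t)z(x/\eps)$ in \eqref{eq:weak}, with
$\phi\in C_c^\infty(Q)$ and $z\in C^\infty_\#(Y)$. In the limit,
$\iint_Q\phi\int_Y\Xi\cdot Dz=0$. Thus $\Xi(x,t,\cdot)$ is orthogonal to
$\mathcal G_{\sigma_0(x,t)}$.

Third, let $s\ge0$ be rational. Let $X$ be smooth, periodic and divergence-free
with support in $G_s$, and let $\phi\in C_c^\infty(Q\cap\{\sigma_0>s\})$. For
small $\eps$, the field $\phi X(x/\eps)$ has compact support in $\Qe$. Therefore
\[
 \iint_{\Qe}Du_\eps\cdot X(x/\eps)\,\phi
 =-\iint_{\Qe}u_\eps X(x/\eps)\cdot D\phi ,
\]
and in the limit
\[
 \iint_Q\phi\int_Y\Xi\cdot X=-\iint_Qu_0\Bigl(\int_YX\Bigr)\cdot D\phi .
\]
Taking $s=0$ and $X=X_i$ proves that $Du_0\in L^2(Q)^N$. For a.e.\ $(x,t)$, the
field $\Xi-Du_0$ is then orthogonal to all smooth divergence-free fields with
compact support in the open subset $G_{\sigma_0}/\Z^N$ of the torus. By de
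Rham's theorem it is a gradient there, so $\Xi\in Du_0+\mathcal W_{\sigma_0}$.

For each $x$, the function $\sigma_0(x,\cdot)$ is strictly increasing. Hence
$\sigma_0$ avoids the exceptional set of Lemma~\ref{lem:gap} almost everywhere
in $Q$. We conclude that
\[
 \chi_\eps Du_\eps\rightharpoonup\int_Y\Xi\,dy=\Ah(\sigma_0)Du_0 .
\]
Every term of \eqref{eq:weak} now converges. For
$\phi\in C_c^\infty(\Om\times[0,T))$ we obtain
\[
 \iint_Q\bigl(-\theta(\sigma_0)(u_0+\rho)\partial_t\phi
 +\Ah(\sigma_0)Du_0\cdot D\phi-\theta(\sigma_0)f\phi\bigr)
 =\theta(0)\int_\Om(\uin+\rho)\phi(\cdot,0),
\]
which is the weak form of \eqref{eq:hom}.
\end{proof}

\subsection{Reactions that vanish at equilibrium}\label{sec:equilibrium}

We now assume $(H_2)$. The homogenized problem keeps the concentration away
from zero, and uniform convergence passes this bound back to the pore scale.
Let $L_\theta$ be the Lipschitz constant of $\theta$, and set
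\[
 \Lambda=\frac{L_\theta L_h(\min\uin+\rho)}{\theta(0)},\qquad
 \underline u(t)=e^{-\Lambda t}\min\uin,\qquad u_*=\underline u(T).
\]
Let $h_*$ agree with $h$ on $[u_*/4,u^*]$ and be constant on each side of this
interval. Then $h_*$ satisfies $(H_2')$. A pair $(\tau,u)$ with
$u_*/4\le u\le u^*$ is a solution for $h$ if and only if it is one for $h_*$.

\begin{proposition}\label{prop:positive}
There is $\eps_0>0$ such that, for $\eps<\eps_0$ and $0<T'\le T$, every solution
on $(0,T')$ with the law $h_*$ satisfies $u_\eps\ge u_*/2$.
\end{proposition}

\begin{proof}
Suppose this fails along a sequence $\eps\to0$, with final times
$T'_\eps\to T'$. The formula in the proof of Theorem~\ref{thm:shape} defines
$\bar u_\eps$ on all of $\overline Q$. After extraction, $\bar u_\eps\to u_0$
uniformly, with $u_0(0)=\uin$ and
$\min_{\Om\times[0,T']}u_0\le u_*/2$. In particular $T'>0$. Applying
Theorem~\ref{thm:hom} on shorter intervals, we see that $u_0$ solves
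\eqref{eq:hom} on $(0,T')$ with the law $h_*$.

Write $\vartheta=\theta(\sigma_0)$. This function is Lipschitz in time, with
$0\le\partial_t\vartheta\le L_\theta h_*(u_0)$. The difference
$w=\underline u-u_0$ satisfies $w(0)\le0$ and
\[
 \partial_t(\vartheta w)-\Div(\Ah(\sigma_0)Dw)=F,\qquad
 F=-\Lambda\vartheta\underline u+(\underline u+\rho)\partial_t\vartheta
   -\vartheta f .
\]
On $\{w>0\}$ we have $h_*(u_0)\le L_h\underline u$. Hence $F\le0$ there, by the
choice of $\Lambda$.

Let $\Phi\in C^2(\R)$ be convex and vanish exactly on $(-\infty,0]$. Repeat the
proof of \eqref{eq:energy} with $\vartheta$ in place of $\chi_\eps$. The
discarded boundary term becomes
$\iint\Phi^*(w^\eta)\zeta\,\partial_t\vartheta\ge0$, and we obtain
\[
 \int_\Om\vartheta\,\Phi(w(t))\le\int_0^t\!\!\int_\Om F\,\Phi'(w)\le0 .
\]
Thus $u_0\ge\underline u\ge u_*$ on $\Om\times[0,T']$, a contradiction.
\end{proof}

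\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under $(H_2')$, the result is contained in Theorems~\ref{thm:existence},
\ref{thm:shape} and~\ref{thm:hom}. Assume $(H_2)$ and let $\eps<\eps_0$.
Theorem~\ref{thm:existence} gives a solution for $h_*$. By
Proposition~\ref{prop:positive} and \eqref{eq:apriori}, its values lie in
$[u_*/2,u^*]$. It is therefore a solution for $h$.

Conversely, let $(\tau,u)$ be any solution for $h$. Then $\tau$ is a front for
some speeds $m,M$ that may depend on the solution, and $u\le u^*$. Put
$\mu(t)=\inf_{\Qe\cap\{t'<t\}}u$. Since $f\ge0$, the function $v=u+\rho$
satisfies $v(t)\ge(\inf v(s))\,S(t,s)1$ for $s<t$. Lemma~\ref{lem:dilution},
with constants depending on the solution, shows that the nonincreasing function
$\mu$ is continuous and that $\mu(0+)\ge\min\uin\ge u_*$.

If $\mu(T)<u_*/2$, there is $T'\le T$ with $u_*/4<\mu(T')<u_*/2$. Then
$(\min\{\tau,T'\},u)$ is a solution for $h_*$ on $(0,T')$, which contradicts
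Proposition~\ref{prop:positive}. Hence every solution for $h$ takes its values
in $[u_*/2,u^*]$ and is a solution for $h_*$. The functions $\bar u_\eps$ and
$u_0$ take their values in the same interval, on which $h=h_*$. All assertions
now follow from the case $(H_2')$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence},
SIAM J. Math. Anal. \textbf{23} (1992), 1482--1518.

\bibitem{Boj} B. Bojarski, \emph{Remarks on Sobolev imbedding inequalities},
Complex Analysis (Joensuu 1987), Lecture Notes in Math. 1351, Springer, 1988,
52--68.

\bibitem{BCS} K. Burdzy, Z.-Q. Chen and J. Sylvester, \emph{The heat equation
and reflected Brownian motion in time-dependent domains}, Ann. Probab.
\textbf{32} (2004), 775--804.

\bibitem{CLM} P. Cardaliaguet, O. Ley and A. Monteillet, \emph{Viscosity
solutions for a polymer crystal growth model}, Indiana Univ. Math. J.
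\textbf{60} (2011), 895--936.

\bibitem{CDT} C. Conca, J. I. D\'iaz and C. Timofte, \emph{Effective chemical
processes in porous media}, Math. Models Methods Appl. Sci. \textbf{13} (2003),
1437--1462.

\bibitem{DNST} E. Davoli, K. Nik, U. Stefanelli and G. Tomassetti, \emph{An
existence result for accretive growth in elastic solids}, Math. Models Methods
Appl. Sci. \textbf{34} (2024).

\bibitem{DS} E. Davoli and U. Stefanelli, \emph{Level sets of eikonal functions
are John regular}, preprint, 2023.

\bibitem{DKT} H. Douanla, R. Kenne Bogning and E. Tetsadjio,
\emph{Homogenization of degenerate parabolic equations with nonlinear Robin
reactions in perforated domains}, arXiv:2610.37787, 2026.

\bibitem{GNP} M. Gahn, M. Neuss-Radu and I. S. Pop, \emph{Homogenization of a
reaction-diffusion-advection problem in an evolving micro-domain and including
nonlinear boundary conditions}, J. Differential Equations \textbf{289} (2021),
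95--127.

\bibitem{GPPW} M. Gahn, M. A. Peter, I. S. Pop and D. Wiedemann, \emph{Rigorous
derivation of an effective model for coupled Stokes advection, reaction and
diffusion with freely evolving microstructure}, preprint, 2024.

\bibitem{GP} M. Gahn and I. S. Pop, \emph{Homogenization of a mineral
dissolution and precipitation model involving free boundaries at the micro
scale}, J. Differential Equations \textbf{343} (2023), 90--151.

\bibitem{HJ} U. Hornung and W. J\"ager, \emph{Diffusion, convection, adsorption,
and reaction of chemicals in porous media}, J. Differential Equations
\textbf{92} (1991), 199--225.

\bibitem{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential
equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{Ng} G. Nguetseng, \emph{A general convergence result for a functional
related to the theory of homogenization}, SIAM J. Math. Anal. \textbf{20}
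(1989), 608--623.

\bibitem{vN} T. L. van Noorden, \emph{Crystal precipitation and dissolution in a
porous medium: effective equations and numerical experiments}, Multiscale
Model. Simul. \textbf{7} (2009), 1220--1236.

\bibitem{vNP} T. L. van Noorden and I. S. Pop, \emph{A Stefan problem modelling
crystal dissolution and precipitation}, IMA J. Appl. Math. \textbf{73} (2008),
393--411.

\bibitem{Peter} M. A. Peter, \emph{Homogenisation in domains with evolving
microstructure}, C. R. M\'ecanique \textbf{335} (2007), 357--362.

\bibitem{SRFMK} R. Schulz, N. Ray, F. Frank, H. S. Mahato and P. Knabner,
\emph{Strong solvability up to clogging of an effective diffusion-precipitation
model in an evolving porous medium}, European J. Appl. Math. \textbf{28}
(2017), 179--207.

\bibitem{Sh} R. E. Showalter, \emph{Monotone Operators in Banach Space and
Nonlinear Partial Differential Equations}, Amer. Math. Soc., 1997.

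\bibitem{SB} B. Su and M. Burger, \emph{Global weak solutions of non-isothermal
front propagation problem}, Electron. Res. Announc. Amer. Math. Soc.
\textbf{13} (2007), 46--52.

\bibitem{WP} D. Wiedemann and M. A. Peter, \emph{Homogenisation of local colloid
evolution induced by reaction and diffusion}, Nonlinear Anal. \textbf{227}
(2023), 113168.

\end{thebibliography}
\end{document}
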